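\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks, urlcolor=blue]{hyperref}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2.5cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\oh}{\overset{h}{\otimes}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[An elementary proof for multiple operator integrals]{An elementary proof of the characterization of completely bounded multiple operator integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Coine states that a multiple operator integral is bounded on the Haagerup tensor product of spaces of compact operators if and only if it is completely bounded, if and only if its symbol is a product of bounded operator-valued functions of one variable. We give a short proof, with equality of all the norms, which needs nothing from operator space theory except the definition of the Haagerup norm. All the factors of the symbol come from one extension of a positive linear functional.
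\end{abstract}

\maketitle

\section{Introduction}

Entrywise multiplication by a matrix $(m_{ij})$ is bounded on $\cB(\ell^2)$ exactly when $m_{ij}=\langle a_i,b_j\rangle$ for two bounded sequences in a Hilbert space, and it is then completely bounded. This description of Schur multipliers goes back to Grothendieck, see \cite[Theorem 5.1]{PisierBook}. For its versions on measure spaces and for double operator integrals, see \cite{Peller, Spronk, AP24}.

Multilinear Schur multipliers on matrices were studied by Effros and Ruan \cite{ER}. On measure spaces, Juschenko, Todorov and Turowska \cite{JTT} characterized those which are bounded for the Haagerup norm. Coine \cite{Coine} then treated the multiple operator integrals
$$
(X_1,\ldots,X_{n-1})\longmapsto\int\phi(t_1,\ldots,t_n)\dd E^{A_1}(t_1)\,X_1\dd E^{A_2}(t_2)\cdots X_{n-1}\dd E^{A_n}(t_n)
$$
of normal operators $A_1,\ldots,A_n$. He showed that boundedness for the Haagerup norm, complete boundedness, and the existence of a factorization
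$$
\phi(t_1,\ldots,t_n)=\langle a_1(t_1),a_2(t_2)\cdots a_n(t_n)\rangle
$$
with bounded factors are equivalent, with the same constants. The full statement is Theorem \ref{main} below.

The proof in \cite{Coine} first obtains complete boundedness from the multilinear version \cite[Lemma 3.3]{JTT} of a theorem of Smith \cite{Smith}. It then passes to a Schur multiplier, to a functional on a Haagerup tensor product of trace classes, and to a quotient of that space. This uses the injectivity and the projectivity of the Haagerup tensor product and its behaviour on row and column spaces. The factors are finally supplied by the representation theorem of Christensen--Sinclair and Paulsen--Smith \cite{CS, PS}.

The proof given here uses none of these results. We go directly from boundedness to the factorization, and complete boundedness is read off from the factorization. Testing on matrices of finite rank operators gives a scalar inequality for the form $(z_1,\ldots,z_n)\mapsto\int\phi\,z_1\otimes\cdots\otimes z_n$ on $L^1$-spaces. This inequality says that a certain linear functional is positive on a cone, and a positive extension of the functional provides all the Hilbert spaces and all the factors at once (Proposition \ref{facto}). Operator integrals and Schur multipliers are handled by the same argument, since we use only their values on rank one operators. Apart from the definition of the integrals, the tools are the Hahn--Banach theorem, the spectral theorem and the duality $(L^1)^*=L^\infty$.

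Several ideas are borrowed. The statement of Proposition \ref{facto} also follows from \cite{CS, PS} and Paulsen's description of maximal operator spaces \cite{Paulsen}; the point is its direct proof. The closest earlier argument is that of Escudero-Guti\'errez \cite{EG}, who proves the Christensen--Sinclair theorem for forms on matrix algebras by semidefinite duality between chains of Gram matrices, and notes that the method extends to separable Hilbert spaces; see also Gribling and Laurent \cite{GL}. We also use Gram forms and convexity, but we work with a single algebraic cone and need no coordinates, dual program or passage to the limit. Combining a cone argument with an isometry hidden in an identity between sums of squares is a method familiar from Agler \cite{Agler}. Our treatment of the first and last variables is a commutative form of the cyclic vector argument of \cite{Smith}. The product formula \eqref{R} behind the easy implication is standard, compare \cite{JTT, AP17, Coine}.

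\section{Preliminaries}

Inner products are linear in the second variable. We regard a vector $x\in H$ as an operator $\C\to H$, so that $y^*x=\langle y,x\rangle$ and $xy^*$ has rank at most one. In the same way, a $p\times m$ matrix of vectors of $H$ is an operator $\C^m\to H^p$. The Hilbert--Schmidt and the compact operators from $H$ to $H'$ are denoted by $\cS^2(H,H')$ and $\cS^\infty(H,H')$.

\subsection{The Haagerup tensor product}

Let $F_1,\ldots,F_N$ be spaces of operators, and let $K_i$ be an $m_{i-1}\times m_i$ matrix over $F_i$. Then $K_1\odot\cdots\odot K_N$ denotes the matrix product in which entries are multiplied by $\otimes$. For a matrix $w$ over $F_1\otimes\cdots\otimes F_N$ one sets
$$
\|w\|_h=\inf\bigl\{\|K_1\|\cdots\|K_N\| : w=K_1\odot\cdots\odot K_N\bigr\},
$$
and $F_1\oh\cdots\oh F_N$ is the completion, see \cite[Chapter 5]{PisierCB}. We identify multilinear maps with linear maps on the tensor product and apply them to matrices entrywise. Thus $\|T\|_{\cb}$ is the best constant $C$ in
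\begin{equation}\label{hnorm}
\|T(K_1\odot\cdots\odot K_N)\|\leq C\,\|K_1\|\cdots\|K_N\|,
\end{equation}
and the norm $\|T\|$ on $F_1\oh\cdots\oh F_N$ is the best constant when $m_0=m_N=1$.

\subsection{Factorization of multilinear forms}

We use the Hahn--Banach theorem in the following form, due to M.~Riesz \cite{Riesz}.

\begin{thm}\label{riesz}
Let $\cF$ be a real vector space, $\cM$ a subspace and $\cP$ a convex cone such that $\cF=\cM+\cP$. A linear functional $G$ on $\cM$ which is nonnegative on $\cM\cap\cP$ has a linear extension to $\cF$ which is nonnegative on $\cP$.
\end{thm}

Indeed, any extension dominated by the sublinear functional $q\mapsto\inf\{G(q'):q'\in\cM,\ q'-q\in\cP\}$ will do. The next proposition is the main step of the paper.

\begin{prop}\label{facto}
Let $v$ be an $n$-linear form on a product $Z_1\times\cdots\times Z_n$ of separable complex normed spaces. Suppose that
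\begin{equation}\label{test}
\Bigl|\sum_{r_1,\ldots,r_n=1}^m\beta_{r_1}\alpha^1_{r_1r_2}\cdots\alpha^{n-1}_{r_{n-1}r_n}\gamma_{r_n}\,v(z^1_{r_1},\ldots,z^n_{r_n})\Bigr|\leq\|\beta\|\,\|\gamma\|
\end{equation}
for all $m\geq1$, all $\beta,\gamma\in\ell^2_m$, all contractions $\alpha^k\in M_m(\C)$ and all $z^k_r$ in the unit ball of $Z_k$. Then there are separable Hilbert spaces $H_0,\ldots,H_n$, with $H_0=H_n=\C$, and linear contractions $u_k\colon Z_k\to\cB(H_k,H_{k-1})$ such that
$$
v(z_1,\ldots,z_n)=u_1(z_1)\cdots u_n(z_n).
$$
\end{prop}

\begin{proof}
Consider the algebraic tensor products $V_k=Z_{k+1}\otimes\cdots\otimes Z_n$ for $0\leq k<n$, and let $V_n=\C$. We look for Hilbertian seminorms on these spaces for which the maps $x\mapsto z\otimes x$, $\|z\|\leq1$, are contractions.

For $x\in V_k$, let $[x]$ be the function $f\mapsto|f(x)|^2$ on the algebraic dual of $V_k$, and let $\cF_k$ be the real span of these functions. Put
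$$
\cF=\cF_0\oplus\cdots\oplus\cF_n,\qquad\cM=\cF_0\oplus\cF_n.
$$
Let $\cP\subset\cF$ be the convex cone of all finite sums of elements
$$
[x]-[z\otimes x],\qquad x\in V_k,\quad z\in Z_k,\quad\|z\|\leq1,\quad1\leq k\leq n.
$$
Define $G$ on $\cM$ by $G(q_0+q_n)=q_0(v)+q_n(\mathrm{id}_\C)$. Thus $G[x]=|v(x)|^2$ for $x\in V_0$, and $G[x]=|x|^2$ for $x\in V_n$. We check the two hypotheses of Theorem \ref{riesz}.

\smallskip
\emph{$G$ is nonnegative on $\cM\cap\cP$.} After adding zero terms, an element of this set can be written
$$
q=\sum_{k=1}^n\sum_{r=1}^m\bigl([x^k_r]-[z^k_r\otimes x^k_r]\bigr),\qquad x^k_r\in V_k,\quad\|z^k_r\|\leq1.
$$
For $0<k<n$ its component in $\cF_k$ vanishes, that is,
$$
\sum_r|f(x^k_r)|^2=\sum_s|f(z^{k+1}_s\otimes x^{k+1}_s)|^2
$$
for every linear form $f$ on $V_k$. So $(f(z^{k+1}_s\otimes x^{k+1}_s))_s\mapsto(f(x^k_r))_r$ is a well-defined linear isometry on a subspace of $\ell^2_m$. Extending it by zero on the orthogonal complement, we get a contraction $\alpha^k$ with
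$$
x^k_r=\sum_s\alpha^k_{rs}\,z^{k+1}_s\otimes x^{k+1}_s.
$$
Set $\gamma_r=x^n_r\in\C$. By successive substitution, the sum in \eqref{test} equals $\sum_r\beta_r\,v(z^1_r\otimes x^1_r)$. As $\beta$ is arbitrary,
$$
G(q)=\|\gamma\|^2-\sum_r|v(z^1_r\otimes x^1_r)|^2\geq0.
$$

\smallskip
\emph{$\cF=\cM+\cP$.} The cone $\cM+\cP$ contains every $[x]$ (take $z=0$ if $k\geq1$). It remains to see that $N_k=\{x\in V_k:-[x]\in\cM+\cP\}$ is all of $V_k$. We have
$$
-[x+y]=-2[x]-2[y]+[x-y],\qquad-[z\otimes x]=-[x]+\bigl([x]-[z\otimes x]\bigr).
$$
The first identity shows that $N_k$ is a subspace, and the second that $Z_k\otimes N_k\subset N_{k-1}$. Since $N_n=V_n$, the claim follows.

\smallskip
Now extend $G$ by Theorem \ref{riesz}. For $x\in V_k$, $k\geq1$, and $\|z\|\leq1$ we obtain
\begin{equation}\label{contr}
G[z\otimes x]\leq G[x],
\end{equation}
and in particular $G[x]\geq0$. By polarization, the function $f\mapsto\overline{f(y)}f(x)$ lies in $\cF_k\oplus i\cF_k$. Applying the complexification of $G$ to it defines a sesquilinear form on $V_k$ whose diagonal is $G[x]$. Hence there are a Hilbert space $H_k$ and a linear map $j_k\colon V_k\to H_k$ such that $\|j_k(x)\|^2=G[x]$. We take $H_0=H_n=\C$, $j_0=v$, $j_n=\mathrm{id}_\C$, and we take the other $j_k$ with dense range. By \eqref{contr}, the formula
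$$
u_k(z)\,j_k(x)=j_{k-1}(z\otimes x)
$$
defines a linear contraction $u_k\colon Z_k\to\cB(H_k,H_{k-1})$, and
$$
u_1(z_1)\cdots u_n(z_n)1=j_0(z_1\otimes\cdots\otimes z_n)=v(z_1,\ldots,z_n).
$$
For $0<k<n$, the vectors $u_{k+1}(z_{k+1})\cdots u_n(z_n)1$ are total in $H_k$, so $H_k$ is separable.
\end{proof}

\subsection{Operator-valued functions}

Let $\lambda$ be a $\sigma$-finite measure and let $H,H'$ be separable Hilbert spaces. The space $L^\infty_\sigma(\lambda;\cB(H,H'))$ consists of the essentially bounded functions $b$ for which every $t\mapsto\langle h',b(t)h\rangle$ is measurable. Integrals of such functions are taken in the weak sense. By Pettis' measurability theorem, $L^\infty_\sigma(\lambda;\cB(\C,H))$ is the Bochner space $L^\infty(\lambda;H)$. We recall a classical fact \cite{DP} with its proof.

\begin{lem}\label{density}
Every linear contraction $u\colon L^1(\lambda)\to\cB(H,H')$ has the form $u(z)=\int zb\dd\lambda$ with $b\in L^\infty_\sigma(\lambda;\cB(H,H'))$ and $\|b\|_\infty\leq1$.
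\end{lem}

\begin{proof}
Let $h,h'$ run through countable dense $\mathbb{Q}[i]$-subspaces of $H,H'$. The functional $z\mapsto\langle h',u(z)h\rangle$ is represented by some $b_{h',h}\in L^\infty(\lambda)$. Outside a single null set, $(h',h)\mapsto b_{h',h}(t)$ is $\mathbb{Q}[i]$-sesquilinear and bounded by $\|h'\|\|h\|$, so it is the form of a contraction $b(t)$. The formula for $u$ follows by density.
\end{proof}

For $\sigma$-finite measures $\lambda_1,\ldots,\lambda_n$ and $\phi\in L^\infty(\lambda_1\times\cdots\times\lambda_n)$, put
$$
v_\phi(z_1,\ldots,z_n)=\int\phi(t_1,\ldots,t_n)\,z_1(t_1)\cdots z_n(t_n)\dd\lambda_1(t_1)\cdots\mathrm{d}\lambda_n(t_n),\qquad z_k\in L^1(\lambda_k).
$$
This form determines $\phi$. If $b_k\in L^\infty_\sigma(\lambda_k;\cB(H_k,H_{k-1}))$ and $H_0=H_n=\C$, the bounded function $\psi(t_1,\ldots,t_n)=b_1(t_1)\cdots b_n(t_n)$ is measurable, as one sees by expanding in orthonormal bases. Integrating one variable at a time gives
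\begin{equation}\label{fubini}
v_\psi(z_1,\ldots,z_n)=\Bigl(\int z_1b_1\dd\lambda_1\Bigr)\cdots\Bigl(\int z_nb_n\dd\lambda_n\Bigr).
\end{equation}

\section{Multiple operator integrals}

\subsection{Integrals associated with normal operators}

Fix $n\geq2$ and normal operators $A_1,\ldots,A_n$, possibly unbounded, on a separable Hilbert space $\cH$. Let $\lambda_k=\lambda_{A_k}$ be a scalar-valued spectral measure for $A_k$, that is, a $\sigma$-finite Borel measure on $\sigma(A_k)$ with the same null sets as the spectral measure $E^{A_k}$. The spaces $L^1(\lambda_k)$ are separable.

As in \cite{Coine}, we use the definition of \cite[Section 3.1]{CLS}. There is a unique linear map $\Gamma=\Gamma^{A_1,\ldots,A_n}$ from $L^\infty(\lambda_1\times\cdots\times\lambda_n)$ into the bounded $(n-1)$-linear maps on $\cS^2(\cH)$, with values in $\cS^2(\cH)$, such that
\begin{equation}\label{gamma}
\Gamma(f_1\otimes\cdots\otimes f_n)(X_1,\ldots,X_{n-1})=f_1(A_1)X_1f_2(A_2)\cdots X_{n-1}f_n(A_n)
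\end{equation}
and such that each map $\phi\mapsto\Gamma(\phi)(X_1,\ldots,X_{n-1})$ is continuous from the $w^*$-topology to the weak topology.

By the spectral theorem, for each $k$ we can identify $\cH$ with a closed subspace $\cH_k$ such that
\begin{equation}\label{model}
L^2(\lambda_k)\subset\cH_k\subset L^2(\lambda_k;\ell^2),
\end{equation}
in such a way that $f(A_k)$ becomes multiplication by $f$. Here $L^2(\lambda_k)$ is the first coordinate of $L^2(\lambda_k;\ell^2)$. To do so, decompose $\cH$ into orthogonal cyclic subspaces with generators $e_1,e_2,\ldots$, where $e_1$ is chosen so that $\|E^{A_k}(\cdot)e_1\|^2$ is equivalent to $\lambda_k$ (see \cite[Sections 14 and 15]{Conway}). If $w_j$ is the density of $\|E^{A_k}(\cdot)e_j\|^2$ with respect to $\lambda_k$, send $\sum_jf_j(A_k)e_j$ to $(f_jw_j^{1/2})_j$. This extends to an isometry, whose range contains $L^2(\lambda_k)$ because $w_1>0$ almost everywhere.

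For $x,y\in\cH_k$, let $(y|x)\in L^1(\lambda_k)$ be the function $t\mapsto\langle y(t),x(t)\rangle$. It equals $\overline{y}x$ when $x,y\in L^2(\lambda_k)$.

\subsection{Multilinear Schur multipliers}

Let $E_k=L^2(\lambda_k)$, and identify a kernel $X\in L^2(\lambda_k\times\lambda_{k+1})$ with the operator $g\mapsto\int X(\cdot,t)g(t)\dd\lambda_{k+1}(t)$ in $\cS^2(E_{k+1},E_k)$. The Schur multiplier $\Lambda(\phi)$ sends $(X_1,\ldots,X_{n-1})$ to the element of $\cS^2(E_n,E_1)$ with kernel
$$
\int\phi(t_1,\ldots,t_n)X_1(t_1,t_2)\cdots X_{n-1}(t_{n-1},t_n)\dd\lambda_2(t_2)\cdots\mathrm{d}\lambda_{n-1}(t_{n-1}).
$$
It is bounded for the Hilbert--Schmidt norms, by the Cauchy--Schwarz inequality. When dealing with $\Lambda(\phi)$ we set $\cH_k=E_k$, so that \eqref{model} still holds. Then $\Gamma(\phi)$ and $\Lambda(\phi)$ obey the same formula.

\begin{lem}\label{rankone}
Let $T$ be $\Gamma(\phi)$ or $\Lambda(\phi)$. For all $x_k,y_k\in\cH_k$,
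\begin{equation}\label{key}
y_1^*\,T(x_1y_2^*,\ldots,x_{n-1}y_n^*)\,x_n=v_\phi\bigl((y_1|x_1),\ldots,(y_n|x_n)\bigr).
\end{equation}
\end{lem}

\begin{proof}
For $\Lambda(\phi)$ this is Fubini's theorem. For $\Gamma(\phi)$, both sides are linear and $w^*$-continuous in $\phi$. By \eqref{gamma}, both equal $\prod_ky_k^*f_k(A_k)x_k$ when $\phi=f_1\otimes\cdots\otimes f_n$, and these functions span a $w^*$-dense subspace.
\end{proof}

\section{Characterization of complete boundedness}

\begin{thm}[Coine \cite{Coine}]\label{main}
With the notation above, let $\phi\in L^\infty(\lambda_1\times\cdots\times\lambda_n)$. The following four conditions are equivalent.
\begin{enumerate}
\item[(i)] $\Gamma(\phi)$ has a bounded extension $\cS^\infty(\cH)\oh\cdots\oh\cS^\infty(\cH)\to\cS^\infty(\cH)$.
\item[(ii)] $\Gamma(\phi)$ has a completely bounded extension between the same spaces.
\item[(iii)] $\Lambda(\phi)$ has a completely bounded extension
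$$
\cS^\infty(E_2,E_1)\oh\cdots\oh\cS^\infty(E_n,E_{n-1})\to\cS^\infty(E_n,E_1).
$$
\item[(iv)] For some separable Hilbert spaces $H_1,\ldots,H_{n-1}$ and some $a_1\in L^\infty(\lambda_1;H_1)$, $a_n\in L^\infty(\lambda_n;H_{n-1})$ and $a_k\in L^\infty_\sigma(\lambda_k;\cB(H_k,H_{k-1}))$, $1<k<n$, we have
\begin{equation}\label{phifacto}
\phi(t_1,\ldots,t_n)=\bigl\langle a_1(t_1),a_2(t_2)\cdots a_{n-1}(t_{n-1})a_n(t_n)\bigr\rangle\quad\text{almost everywhere.}
\end{equation}
\end{enumerate}
When they hold, the norms of the extensions satisfy
$$
\|\Gamma(\phi)\|=\|\Gamma(\phi)\|_{\cb}=\|\Lambda(\phi)\|_{\cb}=\inf\|a_1\|_\infty\cdots\|a_n\|_\infty,
$$
where the infimum runs over all factorizations \eqref{phifacto}.
\end{thm}

The convention on inner products does not affect (iv): to pass to the other one, conjugate the coordinates of the $a_k$ in orthonormal bases.

\begin{proof}
Set $H_0=H_n=\C$, $b_1(t)=a_1(t)^*$ and $b_k=a_k$ for $k>1$. Then \eqref{phifacto} reads
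\begin{equation}\label{product}
\phi(t_1,\ldots,t_n)=b_1(t_1)\cdots b_n(t_n),\qquad b_k\in L^\infty_\sigma(\lambda_k;\cB(H_k,H_{k-1})).
\end{equation}
Let $T$ be either $\Gamma(\phi)$ or $\Lambda(\phi)$. We prove two statements about its extension to the Haagerup tensor product of the spaces $\cS^\infty(\cH_{k+1},\cH_k)$.
\begin{enumerate}
\item[(A)] If $T$ has a contractive extension, then \eqref{product} holds with all $\|b_k\|_\infty\leq1$.
\item[(B)] If \eqref{product} holds, then $T$ has an extension with $\|T\|_{\cb}\leq\prod_k\|b_k\|_\infty$.
\end{enumerate}
By homogeneity they give $\nu\leq\|T\|\leq\|T\|_{\cb}\leq\nu$, where $\nu$ is the infimum in the theorem and a quantity is $+\infty$ if the factorization or extension does not exist. Since $\nu$ is the same for both choices of $T$, the theorem follows.

\smallskip
\noindent\underline{Proof of (A)}
\smallskip

We verify \eqref{test} for $v_\phi$ and $Z_k=L^1(\lambda_k)$. Fix $\beta,\gamma,\alpha^k,z^k_r$ as in Proposition \ref{facto}. All the functions we construct lie in $L^2(\lambda_k)\subset\cH_k$.

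For $1<k<n$, write $z^k_r=\overline{y^k_r}x^k_r$ with $\|x^k_r\|_2,\|y^k_r\|_2\leq1$. The diagonal matrices $U_k=\operatorname{diag}(x^k_r)$ and $W_k=\operatorname{diag}(y^k_r)$ are contractions $\C^m\to\cH_k^m$. For the first and last variables put, with $0/0=0$,
$$
\eta=\Bigl(\sum_r|\beta_r|^2|z^1_r|\Bigr)^{1/2},\quad x^1_r=\frac{\beta_rz^1_r}{\eta},\qquad
\xi=\Bigl(\sum_r|\gamma_r|^2|z^n_r|\Bigr)^{1/2},\quad y^n_r=\frac{\overline{\gamma_rz^n_r}}{\xi}.
$$
Then $\|\eta\|_2\leq\|\beta\|$, $\|\xi\|_2\leq\|\gamma\|$, $(\eta|x^1_r)=\beta_rz^1_r$ and $(y^n_r|\xi)=\gamma_rz^n_r$. For $c\in\C^m$, the Cauchy--Schwarz inequality gives $|\sum_rc_rx^1_r|^2\leq\sum_r|c_r|^2|z^1_r|$ pointwise. So the row $U_1=[x^1_1\ \cdots\ x^1_m]$ is a contraction $\C^m\to\cH_1$. Likewise the row $W_n=[y^n_1\ \cdots\ y^n_m]$ is a contraction $\C^m\to\cH_n$.

The operators $K_k=U_k\alpha^kW_{k+1}^*$, $1\leq k<n$, are therefore contractive matrices with finite rank entries. The first has one row, the last has one column, and
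$$
K_1\odot\cdots\odot K_{n-1}=\sum_{r_1,\ldots,r_n}\alpha^1_{r_1r_2}\cdots\alpha^{n-1}_{r_{n-1}r_n}\;x^1_{r_1}(y^2_{r_2})^*\otimes\cdots\otimes x^{n-1}_{r_{n-1}}(y^n_{r_n})^*.
$$
By \eqref{key}, the sum in \eqref{test} is exactly $\eta^*\,T(K_1\odot\cdots\odot K_{n-1})\,\xi$. Its modulus is at most $\|\beta\|\|\gamma\|$, as required.

Proposition \ref{facto} now gives $v_\phi(z_1,\ldots,z_n)=u_1(z_1)\cdots u_n(z_n)$. Let $b_k$ be the density of $u_k$ provided by Lemma \ref{density}. By \eqref{fubini}, the functions $\phi$ and $b_1(t_1)\cdots b_n(t_n)$ define the same form, so they agree almost everywhere.

\smallskip
\noindent\underline{Proof of (B)}
\smallskip

Multiplication by $I_{\ell^2}\otimes b_k(t)$ maps $L^2(\lambda_k;\ell^2\otimes H_k)$ into $L^2(\lambda_k;\ell^2\otimes H_{k-1})$. Let $B_k\colon\cH_k\otimes H_k\to\cH_k\otimes H_{k-1}$ be its compression. Then $\|B_k\|\leq\|b_k\|_\infty$ and
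\begin{equation}\label{slice}
(y^*\otimes I)B_k(x\otimes I)=\int(y|x)\,b_k\dd\lambda_k,\qquad x,y\in\cH_k.
\end{equation}
For $X_k\in\cS^\infty(\cH_{k+1},\cH_k)$, define an operator $\cH_n\to\cH_1$ by
\begin{equation}\label{R}
R(X_1,\ldots,X_{n-1})=B_1(X_1\otimes I_{H_1})B_2\cdots(X_{n-1}\otimes I_{H_{n-1}})B_n.
\end{equation}
The matrix $R(K_1\odot\cdots\odot K_{n-1})$ is given by the same product, with $K_k$ in place of $X_k$ and $\operatorname{diag}(B_k,\ldots,B_k)$ in place of $B_k$. So $R$ satisfies \eqref{hnorm} with $C=\prod_k\|b_k\|_\infty$. By \eqref{slice} and \eqref{fubini},
\begin{align*}
y_1^*\,R(x_1y_2^*,\ldots,x_{n-1}y_n^*)\,x_n
&=\Bigl(\int(y_1|x_1)\,b_1\dd\lambda_1\Bigr)\cdots\Bigl(\int(y_n|x_n)\,b_n\dd\lambda_n\Bigr)\\
&=v_\phi\bigl((y_1|x_1),\ldots,(y_n|x_n)\bigr).
\end{align*}
In view of \eqref{key}, $R$ and $T$ agree on rank one operators, hence on Hilbert--Schmidt operators by linearity and continuity. As these are dense in the compact operators, $R$ takes compact values, and it is the required extension.
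\end{proof}

\begin{rem}
Applying (A) to $\phi/\|T\|$ when $\phi\neq0$ shows that the infimum is attained. Since (A) uses only boundedness, the proof also shows that a bounded extension of $\Lambda(\phi)$ is completely bounded with the same norm, as in \cite{JTT}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Agler} J. Agler, \emph{On the representation of certain holomorphic functions defined on a polydisc}, Oper. Theory Adv. Appl. 48, Birkh\"auser, 1990, 47--66.

\bibitem{AP17} A. B. Aleksandrov and V. V. Peller, \emph{Multiple operator integrals, Haagerup and Haagerup-like tensor products, and operator ideals}, arXiv:1603.04910.

\bibitem{AP24} A. B. Aleksandrov and V. V. Peller, \emph{Haagerup tensor products and Schur multipliers}, arXiv:2410.22523.

\bibitem{CS} E. Christensen and A. M. Sinclair, \emph{Representations of completely bounded multilinear operators}, J. Funct. Anal. 72 (1987), 151--181.

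\bibitem{Coine} C. Coine, \emph{Complete boundedness of multiple operator integrals}, arXiv:1908.07879.

\bibitem{CLS} C. Coine, C. Le Merdy and F. Sukochev, \emph{When do triple operator integrals take value in the trace class?}, Ann. Inst. Fourier 71 (2021), 1393--1448; arXiv:1706.01662.

\bibitem{Conway} J. B. Conway, \emph{A course in operator theory}, Grad. Stud. Math. 21, Amer. Math. Soc., 2000.

\bibitem{DP} N. Dunford and B. J. Pettis, \emph{Linear operations on summable functions}, Trans. Amer. Math. Soc. 47 (1940), 323--392.

\bibitem{ER} E. G. Effros and Z.-J. Ruan, \emph{Multivariable multipliers for groups and their operator algebras}, Proc. Sympos. Pure Math. 51, Part 1, Amer. Math. Soc., 1990, 197--218.

\bibitem{EG} F. Escudero-Guti\'errez, \emph{Understanding Christensen--Sinclair factorization via semidefinite programming}, arXiv:2407.13716.

\bibitem{GL} S. Gribling and M. Laurent, \emph{Semidefinite programming formulations for the completely bounded norm of a tensor}, arXiv:1901.04921.

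\bibitem{JTT} K. Juschenko, I. G. Todorov and L. Turowska, \emph{Multidimensional operator multipliers}, Trans. Amer. Math. Soc. 361 (2009), 4683--4720.

\bibitem{Paulsen} V. I. Paulsen, \emph{The maximal operator space of a normed space}, Proc. Edinburgh Math. Soc. 39 (1996), 309--323.

\bibitem{PS} V. I. Paulsen and R. R. Smith, \emph{Multilinear maps and tensor norms on operator systems}, J. Funct. Anal. 73 (1987), 258--276.

\bibitem{Peller} V. V. Peller, \emph{Hankel operators in the perturbation theory of unitary and self-adjoint operators}, Funct. Anal. Appl. 19 (1985), 111--123.

\bibitem{PisierBook} G. Pisier, \emph{Similarity problems and completely bounded maps}, 2nd ed., Lecture Notes in Math. 1618, Springer, 2001.

\bibitem{PisierCB} G. Pisier, \emph{Introduction to operator space theory}, London Math. Soc. Lecture Note Ser. 294, Cambridge Univ. Press, 2003.

\bibitem{Riesz} M. Riesz, \emph{Sur le probl\`eme des moments. Troisi\`eme note}, Ark. Mat. Astr. Fys. 17 (1923), no. 16.

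\bibitem{Smith} R. R. Smith, \emph{Completely bounded module maps and the Haagerup tensor product}, J. Funct. Anal. 102 (1991), 156--175.

\bibitem{Spronk} N. Spronk, \emph{Measurable Schur multipliers and completely bounded multipliers of the Fourier algebras}, Proc. London Math. Soc. 89 (2004), 161--192.

\end{thebibliography}

\end{document}
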